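# Critical Temperature of the BCS-BEC Crossover at Finite Resonance Width: a Controlled Expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the superfluid transition temperature of the boson-fermion model without a closure approximation, at weak coupling for any resonance width and across the whole crossover for a narrow resonance. The Gor'kov–Melik-Barkhudarov factor becomes a function of $k_F^2ar_0$, going from $(4e)^{-1/3}$ at zero range to $e^4/256$ when the resonant level reaches the Fermi surface. We also obtain closed forms for $T_c$ at that threshold, for its first width correction at unitarity, and for its maximum on the BEC side.

---

Ultracold Fermi gases allow many-body theories to be tested with a known Hamiltonian. A central example is the crossover from Bardeen-Cooper-Schrieffer (BCS) pairing to Bose-Einstein condensation (BEC) [1], which is driven by a Fano-Feshbach resonance [2]. A broad resonance is specified by the scattering length $a$. A narrow one also involves a large negative effective range $r_0$.

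At zero range, the weak-coupling limit is well understood. Gor'kov and Melik-Barkhudarov (GMB) showed that screening multiplies the BCS value of $T_c$ by $(4e)^{-1/3}$ [3]. Their correction has been extended numerically through the crossover [4], and higher orders of the gap are now known [5]. In the latest of these works, the range enters only through an effective scattering length, and a finite-range calculation is left open.

At finite width, the natural framework is the boson-fermion model [6], whose mean-field theory becomes exact in the narrow limit [7]. Fluctuations have been treated by ring and $T$-matrix sums [8,9] and by a truncated renormalization group [10]. The former omit screening, and the latter fixes its momentum projection to reproduce the GMB value. Bonetti and Chiofalo [11] proposed a local-field theory covering all widths. They reported that at $k_F|r_0|\simeq5$ the BCS-side $T_c$ lies up to 10% above the GMB result. Their closure has no small parameter, and to our knowledge the exact prefactor of $T_c$ at finite width has not been determined.

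Here we determine it as an explicit functional of the $s$-wave phase shift. This fixes the local-field factor at weak coupling. For narrow resonances it also gives $T_c$ at all detunings, with a relative error of first order in the width, up to logarithms. The results are asymptotic expansions whose remainders are estimated by diagrammatic power counting. They do not cover strong coupling at $k_F|r_0|\lesssim1$.

***The theory—*** We set $\hbar=k_B=k_F=2m=1$ and take unit volume. Then $\varepsilon_F=T_F=1$, the total atom density is $n=1/3\pi^2$, and the density of states per spin is $N=1/4\pi^2$. The Hamiltonian is

$$
\mathcal H-\mu\mathcal N=\sum_{\mathbf k\sigma}\xi_k c^\dagger_{\mathbf k\sigma}c_{\mathbf k\sigma}+\sum_{\mathbf q}\Big[\Big(\frac{q^2}{2}+2\nu-2\mu\Big)b^\dagger_{\mathbf q}b_{\mathbf q}+g\,(b^\dagger_{\mathbf q}\mathcal C_{\mathbf q}+\text{h.c.})-U\,\mathcal C^\dagger_{\mathbf q}\mathcal C_{\mathbf q}\Big],\tag{1}
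$$

with $\xi_k=k^2-\mu$ and $\mathcal C_{\mathbf q}=\sum_{\mathbf k}c_{\mathbf q/2-\mathbf k\downarrow}c_{\mathbf q/2+\mathbf k\uparrow}$. The couplings are renormalized as in the two-body problem [12], which amounts to subtracting $1/2k^2$ in each pair bubble. A pair with $Q=(\mathbf q,i\Omega)$ feels the attraction

$$
v(E)=U+\frac{g^2}{2\nu-E},\qquad E=i\Omega+2\mu-\frac{q^2}{2},\tag{2}
$$

and the phase shift is $\tan\delta(k)=k\,v(2k^2)/8\pi$. We define

$$
\lambda=Nv(2)=\frac2\pi\tan\delta(k_F),\qquad w(x)=\frac{v(2x^2)}{v(2)},\quad 0\le x\le1 .\tag{3}
$$

Without background scattering ($U=0$),

$$
\lambda=\frac{\gamma}{2\nu-2},\qquad w=\frac{1-y}{1-yx^2},\qquad \gamma\equiv Ng^2=\frac{8}{\pi k_F|r_0|},\qquad y\equiv\frac{\varepsilon_F}{\nu}=\frac{k_F^2ar_0}{2}.\tag{4}
$$

***The method—*** We begin on the BCS side, $\nu>1$, and let $\lambda\to0^+$ at fixed $w$. The Thouless criterion reads

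$$
\frac1{v(2\mu)}=\int|G|^2-\iint|G|^2\Lambda|G|^2+\dots\tag{5}
$$

Here $G$ is the full fermion propagator, and $\Lambda=O(\lambda^2)$ is the induced, particle-particle irreducible vertex. The integrals run over momenta and Matsubara frequencies.

Each factor $|G|^2$ produces one Cooper logarithm $\mathcal L=\ln(8e^{\gamma_E-2}/\pi T)\simeq1/\lambda$, with $\gamma_E$ Euler's constant. Inside the irreducible parts $|v|\le|U|+g^2/(2\nu-2\mu)$, so the resonance adds no singularity and the usual counting [3,5] applies:

$$
\frac1{Nv(2\mu)}=Z^2\frac{m^*}{m}\mathcal L-N\bar\Lambda\,\mathcal L^2+O(\lambda).\tag{6}
$$

$Z$ and $m^*$ are the quasiparticle residue and mass, and $\bar\Lambda$ is the static Fermi-surface average of $\Lambda$. The omitted terms are of order $\lambda$, $\lambda^2\mathcal L$, $\lambda^3\mathcal L^2$, $\lambda^4\mathcal L^3$ and beyond.

To fix the prefactor we need $\mu$, $Z$ and $m^*$ to first order, and $\bar\Lambda$ to second order. For a contact force the first three drop out. Here they all contribute.

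With $\int_{\mathbf p}\equiv\int d^3p/(2\pi)^3$, the first-order self-energy is

$$
\Sigma(k,\omega)=-\int_{p<1}v\big(\omega+p^2+1-\tfrac12|\mathbf k+\mathbf p|^2\big).\tag{7}
$$

On shell, $\omega=k^2-1$, the argument of $v$ is $2x^2$ with $x=|\mathbf k-\mathbf p|/2$. At $k=1$ the measure is $\int_{p<1}=8N\int_0^1x^2(1-x)\,dx$. Therefore

$$
\begin{aligned}
\mu-1&=-8\lambda\int_0^1x^2(1-x)\,w\,dx,\\
Z^{-1}-1&=2\lambda\int_0^1x(1-x)\,w'\,dx=2\lambda\int_0^1(2x-1)\,w\,dx,\\
m/m^*-1&=2\lambda\int_0^1x(1-2x^2)\,w\,dx .
\end{aligned}\tag{8}
$$

The first line holds at fixed total density, virtual bosons included. Indeed, differentiating the first-order grand potential $-\iint f_kf_p\,v(2x^2)$, with $f$ the Fermi function, gives $n=2\int_{\mathbf k}\theta(\mu-k^2-\Sigma)$. The last line follows by moving the on-shell $k$ derivative onto the Fermi step.

At second order, $\Lambda$ is the single crossed diagram. For the transition $(\mathbf k,-\mathbf k)\to(\mathbf k',-\mathbf k')$, with $\mathbf K=\mathbf k+\mathbf k'$,

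$$
\Lambda=-\int_{\mathbf p}\int\frac{d\omega}{2\pi}\,
\frac{v\big(i\omega+2-\frac12|\mathbf p+\mathbf k|^2\big)\,v\big(i\omega+2-\frac12|\mathbf p+\mathbf k'|^2\big)}{(i\omega-\xi_{p})(i\omega-\xi_{|\mathbf p+\mathbf K|})}.\tag{9}
$$

The boson poles lie at positive energy. Closing the contour on the other side picks up two hole poles, whose contributions are equal under $\mathbf p\to-\mathbf p-\mathbf K$. Both interactions are then on shell, and

$$
I\equiv\frac{N\bar\Lambda}{\lambda^2}=\frac1\pi\Big\langle\mathrm P\!\!\int_{p<1}d^3p\;\frac{w(x)\,w(x')}{\mathbf K\cdot(\mathbf K+2\mathbf p)}\Big\rangle_{\hat{\mathbf k},\hat{\mathbf k}'},\qquad x'=\tfrac12|\mathbf k'-\mathbf p| .\tag{10}
$$

Finally, $Nv(2\mu)=\lambda[1+(\mu-1)w'(1)/2]$ to the required order. Inserting Eqs. (8) and (10) in Eq. (6) gives our main result:

$$
\boxed{\;\frac{T_c}{T_F}=\frac{8e^{\gamma_E-2}}{\pi}\,e^{-\frac\pi2\cot\delta(k_F)}\,R\,[1+O(\lambda)],\qquad R=e^{-S-I},\;}\tag{11}
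$$

$$
S=4w'(1)\int_0^1x^2(1-x)\,w\,dx+2\int_0^1(5x-2-2x^3)\,w\,dx .\tag{12}
$$

The phase-shift exponential is known [13]. The new part is $R$, which holds for any width and includes background scattering. At this order the zero-temperature gap is $\pi e^{-\gamma_E}T_c$, since it simply replaces $T$ in the Cooper logarithm.

We now connect this result to the rest of the crossover, taking $U=0$ from here on. Let $\chi_0(Q)$ be the free pair bubble and $n_F$ the free fermion density. The ring equations [1,8] are

$$
\mathcal K(0)=0,\qquad n=n_F-\partial_\mu\,T\sum_Q\ln\mathcal K(Q),\qquad \mathcal K=\frac{q^2}2+2\nu-2\mu-i\Omega-g^2\chi_0 .\tag{13}
$$

We call their solution $T_{\rm ring}$. On the BCS side they reproduce the shift of $\mu$ in Eq. (8). However, they omit $Z$, $m^*$ and $\Lambda$, and they use the density of states $N\sqrt\mu$. Comparison with Eq. (11) gives

$$
T_c=T_{\rm ring}\,e^{-\Theta},\qquad \Theta=I+2\int_0^1(2-x)(2x-1)\,w\,dx .\tag{14}
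$$

Thus a local-field theory that replaces $v$ by $(1-\mathcal G)v$, as in Ref. [11], is correct at weak coupling only if $\mathcal G(0,0)=\lambda\Theta$ to leading order.

The function $\Theta(y)$ vanishes as $y\to1$, and we set $\Theta=0$ for $\nu\le1$. With this definition, Eq. (14) holds at every detuning for $\gamma\ll1$. Its relative error is $O(\gamma)$ up to powers of $\ln\gamma$, and $O(\gamma^2)$ at fixed $\nu<1$. The estimates are in the Supplemental Material (SM), Sec. III.

***Limiting cases—*** On the BCS side, inserting Eq. (4) in Eq. (12) gives

$$
\begin{aligned}
S(y)&=4(1+y)\frac{\operatorname{artanh}\sqrt y}{\sqrt y}-6+\frac2y+\Big(5-\frac3y+\frac2{y^2}\Big)\ln(1-y)\\
&=\sum_{j\ge1}\Big[\frac4{j(4j^2-1)}+\frac{j-2}{j(j+1)(j+2)}\Big]y^j .
\end{aligned}\tag{15}
$$

All coefficients are positive. The first is $7/6$, and their sum is $8\ln2-4$.

In SM I we show that the screening term has the form

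$$
I(y)=\int_0^1d\sigma(X)\,\frac{(1-y)^2}{(1-yX)^2},\tag{16}
$$

where $\sigma$ is a positive measure with no weight at $X=1$. Its first moments are

$$
m_0=\frac{1+2\ln2}3,\quad m_1=\frac{1+4\ln2}{12},\quad m_2=\frac{2+20\ln2}{105},\quad m_3=\frac{41+5448\ln2}{45360}.\tag{17}
$$

Hence $I$ decreases monotonically from $m_0$ to zero, and

$$
R(0)=(4e)^{-1/3},\qquad R(1^-)=\frac{e^4}{256},\qquad R(y)\le(4e)^{-1/3}e^{-0.18y}.\tag{18}
$$

The first value is the GMB factor. The inequality, proved in SM I, shows that the suppression at every $0<y<1$ is stronger than at zero range. Table I gives intermediate values.

| $y$ | 0 | 0.25 | 0.5 | 0.75 | 0.9 | $1^-$ |
|---|---|---|---|---|---|---|
| $S$ | 0 | 0.301 | 0.627 | 0.996 | 1.267 | 1.545 |
| $I$ | 0.795 | 0.555–0.556 | 0.322–0.326 | 0.115–0.131 | 0.024–0.056 | 0 |
| $R$ | 0.451 | 0.425 | 0.385–0.387 | 0.324–0.330 | 0.266–0.275 | 0.213 |
| $e^{-\Theta}$ | 0.630 | 0.676 | 0.73–0.74 | 0.79–0.81 | 0.85–0.88 | 1 |

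*Table I. The ranges are lower and upper bounds implied by the exact moments (17).*

For small $y$, we have $S+I=m_0+[\frac76-2(m_0-m_1)]y+O(y^2)$. Relative to the zero-range result at the same $a$,

$$
\ln\frac{T_c}{T_{\rm GMB}}=-\frac\pi4k_Fr_0-\frac{1-\ln2}{3}\,k_F^2ar_0+O(y^2)+O(k_Fa).\tag{19}
$$

The second term is missed when the range is absorbed into an effective scattering length. SM II recovers it from a different microscopic model.

Near threshold, the resonant level meets the Fermi surface and thermal molecules appear. Let $L=\ln(1/\gamma)$, and let $T_B=2\pi[n/2\zeta(3/2)]^{2/3}=0.218\,T_F$ be the ideal BEC temperature. For $|\nu-1|=O(\gamma L)$, SM IV gives

$$
T_c=T_B\left[\frac\gamma2\,W\!\left(\frac2\gamma\Big(\frac{T_s}{T_B}\Big)^{3/2}\right)\right]^{2/3}\big[1+O(\gamma^{1/6}L^{1/2})\big],\qquad T_s=\frac{e^{\gamma_E+2}}{32\pi}\,e^{-2(\nu-1)/\gamma},\tag{20}
$$

where $W$ is the Lambert function. Above threshold this tends to Eq. (11) with $R=e^4/256$. Below threshold it tends to the ideal-mixture law $T_B[3(1-\nu)/2]^{2/3}$. At $\nu=\varepsilon_F$ it gives

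$$
T_c\sim T_B\Big[\frac\gamma2\ln\frac1\gamma\Big]^{2/3}.\tag{21}
$$

At unitarity ($\nu=0$), the first correction to the known narrow-limit value $T_0=0.2042\,T_F$ [9,10] has a closed form (SM V):

$$
T_c=T_0\Big[1+\frac\pi4\,\eta(\tfrac12)^2\,\frac{T_0}{T_F}\,\gamma+O(\gamma^2)\Big]\simeq\Big(0.2042+\frac{0.0305}{k_F|r_0|}\Big)T_F .\tag{22}
$$

Here $\eta$ is the Dirichlet eta function.

On the BEC side, Ref. [7] predicted a maximum of $T_c$, whereas Ref. [14] expected none for a narrow resonance. SM VI confirms the maximum and locates it:

$$
\frac{|\nu_{\max}|}{T_B}=2L+\frac52\ln L+O(1),\qquad \frac{T_c^{\max}}{T_B}-1\simeq0.36\,\frac{\gamma^2}{L^{3/2}} .\tag{23}
$$

Its small height explains why it is easily missed.

***Implications for current experiments—*** Gases with a large effective range have been realized with $^6$Li [15]. For such gases at weak coupling, combining the measured phase shift with the constant GMB factor overestimates $T_c$. The excess is 17% at $y=1/2$ and grows to a factor 2.1 near threshold.

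Screening itself weakens with increasing $y$, which is the direction reported in Ref. [11]. The self-energy, however, enters at the same order and outweighs this gain. The suppression fades relative to the ring theory, but it grows relative to the phase-shift formula.

At unitarity, Eq. (22) shows that $T_c$ first rises above $0.204\,T_F$ as the resonance broadens. The measured broad-resonance value is $0.167(13)\,T_F$ [16]. Taken together, these imply that $T_c$ is not monotonic in the width. We have not calculated the $\gamma^2$ term, so we cannot locate this second maximum.

Equation (20) converges slowly, and Eq. (14) should be preferred for quantitative work near threshold. Equation (19) holds for either sign of $r_0$. It therefore also gives the $s$-wave range correction in very dilute neutron matter.

***Conclusions—*** We have replaced the local-field closure by a systematic expansion wherever the coupling or the width is small. It yields the GMB prefactor at any width, the weak-coupling local-field factor, and the narrow-resonance transition line from the BCS to the BEC limit. These results provide parameter-free tests for theories of the remaining region, where strong coupling meets intermediate width.

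## References

1. A. J. Leggett, in *Modern Trends in the Theory of Condensed Matter* (Springer, 1980); P. Nozières and S. Schmitt-Rink, J. Low Temp. Phys. **59**, 195 (1985).
2. C. Chin, R. Grimm, P. Julienne, and E. Tiesinga, Rev. Mod. Phys. **82**, 1225 (2010).
3. L. P. Gor'kov and T. K. Melik-Barkhudarov, Sov. Phys. JETP **13**, 1018 (1961); H. Heiselberg *et al.*, Phys. Rev. Lett. **85**, 2418 (2000).
4. L. Pisani, A. Perali, P. Pieri, and G. C. Strinati, Phys. Rev. B **97**, 014528 (2018).
5. S. R. Beane, Z. Capatti, and R. C. Farrell, arXiv:2407.20168; S. R. Beane, R. C. Farrell, and C. P. Shotwell, arXiv:2610.20434.
6. R. Friedberg and T. D. Lee, Phys. Rev. B **40**, 6745 (1989); M. Holland *et al.*, Phys. Rev. Lett. **87**, 120406 (2001).
7. V. Gurarie and L. Radzihovsky, Ann. Phys. **322**, 2 (2007).
8. Y. Ohashi and A. Griffin, Phys. Rev. Lett. **89**, 130402 (2002); X.-J. Liu and H. Hu, arXiv:cond-mat/0505572.
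9. H. Tajima, arXiv:1802.00919 and arXiv:1902.11081.
10. S. Floerchinger, M. Scherer, S. Diehl, and C. Wetterich, arXiv:0808.0150.
11. P. M. Bonetti and M. L. Chiofalo, arXiv:1908.10648.
12. S. J. J. M. F. Kokkelmans *et al.*, Phys. Rev. A **65**, 053617 (2002).
13. T. Papenbrock and G. F. Bertsch, Phys. Rev. C **59**, 2052 (1999).
14. L. M. Jensen, H. Mäkelä, and C. J. Pethick, arXiv:cond-mat/0610412.
15. E. L. Hazlett *et al.*, Phys. Rev. Lett. **108**, 045304 (2012).
16. M. J. H. Ku *et al.*, Science **335**, 563 (2012).
17. A. S. Alexandrov, arXiv:cond-mat/9603111.
18. G. Baym *et al.*, Phys. Rev. Lett. **83**, 1703 (1999); P. Arnold and G. Moore, *ibid.* **87**, 120401 (2001); V. A. Kashurnikov, N. V. Prokof'ev, and B. V. Svistunov, *ibid.* **87**, 120402 (2001).

---

# Supplemental Material

## I. Evaluation of the Screening Integral

*Positivity.* Let $\alpha,\alpha'$ be the angles of $\mathbf k,\mathbf k'$ from $\mathbf p$, and $\varphi$ their relative azimuth. The denominator in Eq. (10) is $2(A+B\cos\varphi)$, with

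$$
A=1+\cos\alpha\cos\alpha'+p(\cos\alpha+\cos\alpha'),\qquad B=\sin\alpha\sin\alpha' .
$$

Since $|\cos\frac{\alpha+\alpha'}2|\le\cos\frac{\alpha-\alpha'}2$ and $p<1$,

$$
A+B=2\cos\tfrac{\alpha-\alpha'}2\Big(\cos\tfrac{\alpha-\alpha'}2+p\cos\tfrac{\alpha+\alpha'}2\Big)\ge0 .
$$

The principal-value average over $\varphi$ vanishes for $|A|<B$, and $x,x'$ do not depend on $\varphi$. Therefore

$$
I=\frac12\int_0^1p^2dp\iint d\cos\alpha\,d\cos\alpha'\,\frac{\theta(A-B)}{\sqrt{A^2-B^2}}\;w(x)w(x'),\tag{S1}
$$

which has a nonnegative weight. For $U=0$, a Feynman parameter gives Eq. (16), with $X=tx^2+(1-t)x'^2$ and $t$ uniform in $[0,1]$. The set $X=1$ has zero measure, so $I(1^-)=0$ by dominated convergence.

In fact $I=O(1-y)$. To see this, bound $w(x')$ by 1 and $w(x)$ by $(1-y)/(1-x^2)$. The $\hat{\mathbf k}'$ average of the kernel is $O(1/|\mathbf k+\mathbf p|)$ up to an integrable logarithm, and the remaining $\mathbf p$ integral converges.

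*Moments.* Choose $\mathbf k,\mathbf k'=(\pm\sqrt{1-c^2},0,c)$ and $\mathbf p=(\mathbf p_\perp,-z)$. The angular measure is $2c\,dc$, and the denominator is $4c(c-z)$. Also,

$$
4x^2,\,4x'^2=s\mp2\sqrt{1-c^2}\,p_x,\qquad s=p_\perp^2+1+z^2+2zc .
$$

Expanding in $y$ gives

$$
(j+1)m_j=\frac12\int_0^1dc\;\mathrm P\!\!\int_{-1}^1\frac{P_j\,dz}{c-z},\qquad P_j=\int_{p_\perp^2<1-z^2}\frac{d^2p_\perp}{\pi}\sum_{i=0}^jx^{2i}x'^{2(j-i)} .
$$

Set $s_0=1+z^2+2zc$, $s_1=2+2zc$ and $h=(1-c^2)(1-z^2)^2$. Then

$$
P_0=s_1-s_0,\quad P_1=\frac{s_1^2-s_0^2}4,\quad P_2=\frac{s_1^3-s_0^3+h}{16},\quad P_3=\frac{s_1^4-s_0^4}{64}+\frac{h\,(5+z^2+6zc)}{48}.
$$

Only monomials $z^ic^l$ with even $i+l$ occur. Fold the $z$ integral onto $[0,1]$ and scale out $\max(z,c)$ to obtain

$$
\int_0^1dc\;\mathrm P\!\!\int_{-1}^1\frac{z^ic^l\,dz}{c-z}=\frac{2}{i+l+1}\Big[\ln2+\sum_{\substack{2\le r\le l\\ r\ \rm even}}\frac1r-\sum_{\substack{1\le r\le i\\ r\ \rm odd}}\frac1r\Big].
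$$

Applying this term by term gives Eq. (17).

*Bounds.* The integrand of Eq. (16) is convex in $X$. With $\bar X=m_1/m_0$, Jensen's inequality gives

$$
m_0-I\le y\,m_0(1-\bar X)\frac{2-y(1+\bar X)}{(1-y\bar X)^2}\le y\,\frac{(m_0+m_1)^2}{4m_1}<0.98\,y .
$$

The middle step maximizes the fraction over $y$. Together with $S\ge7y/6$, this proves the inequality in Eq. (18).

The fourth $X$ derivative of the integrand is also positive. The Gauss and Lobatto rules matching $m_0,\dots,m_3$ are therefore lower and upper bounds, respectively:

- The Gauss rule has nodes $(0.26238,\,0.64903)$ and weights $(0.52211,\,0.27332)$.
- The Lobatto rule has nodes $(0,\,0.40979,\,1)$ and weights $(0.08253,\,0.67521,\,0.03769)$.

These give the ranges in Table I.

## II. Check with an Energy-Independent Potential

Take the static attraction $v_0[1+y(q^2+q'^2)/2]$, where $q,q'$ are relative momenta, and use dimensional regularization. To first order in $y$ its phase shift agrees with Eq. (4). Now $Z=1$ and the interaction does not depend on $\mu$, so the contributions to $-\ln R$ arise differently.

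1. The ladder contains $1+yq^2=(1+y)+y\xi_q$. The last term gives $y\int_{\mathbf q}(\frac12-f_q)=-\frac23Ny$, and so contributes $2y/3$.
2. The effective mass is still given by Eq. (8), and contributes $-y/6$.
3. In the crossed diagram, let $\mathbf p'=\mathbf p+\mathbf K$. The two vertices give $1+y(x^2+x'^2)+\frac y2(p'^2-p^2)$. The last term cancels the energy denominator, so the diagram contributes $I(y)+2y/3$.

The total is $I(y)+7y/6$, in agreement with Eq. (15). This calculation allows either sign of $y$.

## III. Corrections to the Ring Equations at a Narrow Resonance

At fixed $\nu<1$, $T_c$ is of order one and fermion loops are smooth in their external momenta. The rings contain the only diagram of order $g^2$. The static long-wavelength modes form a classical field with a quartic coupling of order $\gamma^2$, and their shift of $T_c$ is linear in that coupling [18]. The error is thus $O(\gamma^2)$.

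Near threshold, $T\ll1$ and the Cooper logarithm modifies the boson propagator [17]. At criticality we write

$$
\mathcal K=\mathcal K_0+\gamma\phi,\qquad \mathcal K_0=\frac{q^2}2-i\Omega,\qquad \phi=\frac{\chi_0(0)-\chi_0(Q)}N .
$$

For $q,|\Omega|\ll1$, with $\psi$ the digamma function,

$$
\phi\simeq\Big\langle\operatorname{Re}\psi\Big(\frac12+\frac{|\Omega|+2iq\cos\theta}{4\pi T}\Big)\Big\rangle_\theta-\psi\Big(\frac12\Big)\ge0 .\tag{S2}
$$

Every diagram beyond the rings has a boson line $g^2/\mathcal K$ inserted in a fermion loop. For a soft line, the angular average of the adjacent fermion propagator is $O(1/q)$ and, at leading order, odd in its frequency. The line therefore gives $\gamma\int q\,dq/|\mathcal K|=O(\gamma L)$ per unit frequency, so that

$$
\Sigma(k,i\omega)-\Sigma(1,0)=O(\gamma L)\,(|\omega|+|\xi_k|),\qquad \Sigma(1,0)=O(\gamma).
$$

The same angular factor accompanies each line in a crossed diagram. Each insertion thus costs a factor $\gamma$, up to logarithms.

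Critical fluctuations are no larger. The static field has quartic coupling $u_4\sim\gamma^2/T^2$ and stiffness $\rho\sim1+\gamma/T^2$. Its nonperturbative contribution to the density is of order $u_4T^2/\rho^3\lesssim\gamma^2$.

For $|\nu-1|=O(\gamma L)$, and on the approach from $\nu<1$, both conditions in Eq. (13) therefore receive corrections $O(\gamma^2)$, up to logarithms. Equation (S3) below gives $|\partial\nu/\partial\ln T|\ge\gamma/2$. Hence $\ln T_c$ changes by $O(\gamma)$, up to logarithms. Inside this window $\Theta$ is itself of that size.

For $\gamma L\ll\nu-1\ll1$, the Cooper logarithm is large, and the leading insertions are kept in $\Theta=O[(\nu-1)\ln(\nu-1)]$. We evaluated them with bare boson lines, which is accurate to relative order $\gamma L/(\nu-1)$. The error in $\ln T_c$ is again $O(\gamma)$ up to logarithms. For larger $\nu$, Eq. (11) applies directly.

## IV. Number Equation at Threshold

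For $|\nu-1|=O(\gamma L)$ we have $\mathcal L=O(L)$, as the solution will confirm. The condition $\mathcal K(0)=0$ becomes $2\nu-2\mu=\gamma\mathcal L+O(\gamma^2L^2)$. The density is

$$
n=n_F+T\sum_Q\frac{2+g^2\partial_\mu\chi_0}{\mathcal K},\qquad \frac1{\mathcal K}=\frac1{\mathcal K_0}-\frac{\gamma\phi}{\mathcal K_0\mathcal K}.
$$

The term $2/\mathcal K_0$ gives the ideal molecular contribution $n(T/T_B)^{3/2}$. To treat the rest, let $E_*=\max(T,\gamma L)$ and use $0\le\phi=O(L)$ at small $Q$. There are three regions.

1. Static modes give at most $T\int d^3q\,\gamma L/[q^2(q^2+\gamma L)]=O(T\sqrt{\gamma L})$.
2. Nonstatic modes with $|\mathcal K_0|<E_*$ give $O(\gamma LE_*^{1/2})$.
3. For all other modes we may set $\mathcal K\to\mathcal K_0$ and $T\to0$, with an error of the same order as in region 2.

In region 3, the constant $\chi_0(0)$ multiplies $\int d\Omega\,\mathcal K_0^{-2}=0$. What remains is the zero-temperature first-order term at $\nu=1$. By Eq. (8), it shifts $\mu$ by

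$$
-4\gamma\int_0^1\frac{x^2dx}{1+x}=-(4\ln2-2)\gamma .
$$

Using $n_F=n[1+\frac32(\mu-1)+O(T^2+\gamma^2L^2)]$ and eliminating $\mu$, we find

$$
2(\nu-1)=\gamma\,(\mathcal L+4-8\ln2)-\frac43\Big(\frac T{T_B}\Big)^{3/2}+O\big(T\sqrt{\gamma L}+\gamma LE_*^{1/2}+T^2\big).\tag{S3}
$$

Without the remainder, the variable $Y=(2/\gamma)(T/T_B)^{3/2}$ satisfies $Ye^Y=(2/\gamma)(T_s/T_B)^{3/2}$. This is Eq. (20).

The error in $\ln T$ is the remainder divided by $\gamma+2(T/T_B)^{3/2}$. It is largest at $T\sim\gamma^{2/3}$, where it is $O(\gamma^{1/6}L^{1/2})$.

## V. First Width Correction at Unitarity

Let $n^B$ be the Bose function. The grand potential at order $g^2$ is

$$
\Omega_1=g^2\,\mathrm P\!\!\int_{\mathbf k,\mathbf p}\frac{n^B_{\mathbf k+\mathbf p}(1-f_k-f_p)-f_kf_p}{2\nu-|\mathbf k-\mathbf p|^2/2}.
$$

At $\nu=0$, the term containing no Fermi function is cancelled by the renormalization of $\nu$. We expand the distributions in the fugacity $z=e^{\mu/T}<1$. Each term is then a Gaussian average of $1/q^2$, with $\mathbf q=(\mathbf k-\mathbf p)/2$, which equals the inverse variance of one component. This gives

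$$
\Omega_1=\frac{4g^2T^2}{(4\pi)^3}\sum_{j,l\ge1}\frac{(-1)^{j-1}}{\sqrt{jl}}\left[\frac{(-1)^{l-1}z^{j+l}}{j+l}+2^{3/2}\frac{z^{j+2l}}{j+2l}\right].
$$

The $\mu$ derivative cancels the denominators, so the sums factorize. With $F=-\mathrm{Li}_{1/2}(-z)$,

$$
-\partial_\mu\Omega_1=-\frac{4g^2T}{(4\pi)^3}\,F\,\big[F+2^{3/2}\mathrm{Li}_{1/2}(z^2)\big].\tag{S4}
$$

The critical chemical potential is $\mu_c=\frac12g^2\int_{\mathbf k}f_k/k^2=g^2T^{1/2}(4\pi)^{-3/2}\eta(\frac12)$. Write $\mu=\mu_c+\mu'$ and expand in $g^2$ at fixed $\mu'<0$, so that now $z=e^{\mu'/T}$. The ideal-gas density gains

$$
\frac{2g^2T}{(4\pi)^3}\,\eta(\tfrac12)\,\big[F+2^{5/2}\mathrm{Li}_{1/2}(z^2)\big].\tag{S5}
$$

As $\mu'\to0^-$, we have $F=\eta(\frac12)+O(\mu')$ and $\mathrm{Li}_{1/2}(z^2)=O(|\mu'|^{-1/2})$. The singular terms in Eqs. (S4) and (S5) therefore cancel, leaving

$$
n=2\Big(\frac{T}{4\pi}\Big)^{3/2}\big[\eta(\tfrac32)+2^{3/2}\zeta(\tfrac32)\big]-\frac{\gamma\,T}{8\pi}\,\eta(\tfrac12)^2+O(\gamma^2).
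$$

Solving for $T$ gives Eq. (22).

## VI. Maximum on the BEC Side

Let $u=|\nu|/T_B\gg1$. By Galilean invariance, vacuum corrections only shift the dimer level. Following the mechanism described in Refs. [7,14], we compare dissociation with dimer-dimer scattering.

Dissociated atoms have density $2(T/4\pi)^{3/2}e^{-u}$. They lower $T_c/T_B$ by $e^{-u}/[3\sqrt2\,\zeta(3/2)]$, with relative corrections that vanish as $\gamma\to0$ for $u\sim L$.

The forward amplitude of two dimers with momenta $\mathbf P,\mathbf P'$ is the box diagram. Let $d=2|\nu|+2|\mathbf k-\mathbf P/2|^2$, and define $d'$ likewise with $\mathbf P'$. Then

$$
\mathcal F=2g^4\int_{\mathbf k}\frac{d+d'}{d^2d'^2}=\frac{8\pi a_B}{1+|\mathbf P-\mathbf P'|^2/16|\nu|},\qquad a_B=\frac{\pi^2\gamma^2}{32|\nu|^{3/2}},
$$

where $a_B$ is the dimer scattering length [7].

A dilute Bose gas of density $n_B=n/2$ has the critical shift $\delta T_c/T_c=c_1a_Bn_B^{1/3}$, with $c_1\simeq1.3$ [18]. In addition, the momentum dependence of $\mathcal F$ multiplies the inverse dimer mass by $1-\pi a_Bn_B/|\nu|$. Using $a_Bn_B^{1/3}=0.777\,\gamma^2u^{-3/2}$, we obtain

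$$
\frac{T_c}{T_B}-1=0.777\,\frac{\gamma^2}{u^{3/2}}\Big[c_1-\frac{\zeta(3/2)^{2/3}}{2u}+O(u^{-2})\Big]-0.0902\,e^{-u}\,[1+o(1)].
$$

The right side is stationary when $u^{5/2}e^{-u}\simeq17\gamma^2$, which gives the position in Eq. (23). There the dissociation term is smaller than the first term by $O(1/u)$. Setting $u\simeq2L$ in the first term gives the height.
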